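# Intermittency and a sharp mobility edge in the quantum subset-sum problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Random Energy Model is predicted to have a low-energy spectrum in which narrow paramagnetic ($x$-type) bands alternate with glassy ($z$-type) bands. The glassy states are either many-body localized or non-ergodic extended. That model needs $2^n$ random numbers, and Smelyanskiy *et al.* expected the same structure in NP-hard problems of polynomial size. We prove such a result for random subset sum modulo $2^{bn}$, with $n+1$ random numbers and a cost that saturates at an extensive height. The bands alternate for every $0<b<1$ and every fixed transverse field. For $b\ge 5/12$ we locate the mobility edge exactly: it lies where the entropy per spin $S_x$ of the paramagnetic levels equals $2b$. For $S_x<2b$, a typical eigenstate is exponentially close to the bound state of one minimum. For $S_x>2b$, its participation number is exponentially large, and an inverse-polynomial fraction of the population moves to $2^{n(S_x-2b)}$ distant minima in time $2^{n(1+b-S_x)}$, up to polynomial factors. The proofs use correlations among at most four classical energies.

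---

Coherent tunneling between distant minima of a spin glass underlies population transfer and related quantum algorithms. Its theory has been developed mostly in models too large for a computer to store.

For the quantum Random Energy Model (QREM), Ref. [1] predicted an intermittent spectrum. Narrow $x$-type bands inherited from the transverse field alternate with $z$-type bands inherited from the classical minima. The sign of a fractal dimension $D$ decides whether the $z$-states are many-body localized (MBL) or non-ergodic extended (NEE). The derivation combines disorder diagrams with the cavity theory of Ref. [2]. Other nonrigorous treatments are given in Refs. [3–5].

The authors of Ref. [1] expected this picture to carry over to number partitioning, knapsack and similar problems. This does not follow from any result on the QREM. In those problems polynomially many numbers fix exponentially many resonant levels, so a level cannot be varied independently of the others, as cavity arguments require.

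The closest rigorous results concern other regimes. Manai and Warzel describe the bottom of the QREM spectrum [6] and energies outside the spectrum of the transverse field [7]. Yin, Nandkishore and Lucas prove eigenstate localization for weakly perturbed classical codes [8]. The NEE phase of the Rosenzweig–Porter model [9] has been established for perturbations with independent matrix entries [10,11]. To our knowledge, an exact mobility edge has not been proved before for an NP-hard cost function of polynomial size in a transverse field.

We consider $n$ spins $s^k=\pm1$ with the Hamiltonian

$$H=\mathcal E+H_D,\qquad H_D=-B\sum_{k=1}^n\sigma_x^k ,\tag{1}$$

where $\mathcal E$ is diagonal in the computational basis:

$$\mathcal E(s)=\min\{|X(s)|-Jn,\,0\},\qquad X(s)=a_0+\sum_{k=1}^n a_ks^k \pmod Q .\tag{2}$$

Here $B,J>0$ and $0<b<1$ are fixed, and $Q=2^{bn}$. The $a_k$ are independent and uniform on the circle $\mathbb R/Q\mathbb Z$, and $|X|$ is the distance to $0$ on that circle. Writing the spins as bits turns the minimization of $\mathcal E$ into modular subset sum, which is NP-hard in the worst case. Configurations in $L=\{s:\mathcal E(s)<0\}$ are called marked.

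Rounding the $a_k$ to precision $2^{-3n}$ changes $H$ by at most $(n+1)2^{-3n}$, which is negligible on the transfer time found below. An instance therefore takes $O(n^2)$ bits.

**Single-well states:** The driver has levels $E_m=-B(n-2m)$, with projectors $P_m$ of rank $\binom nm$. Define

$$G_0(z)=(z-H_D)^{-1},\qquad g(z)=\langle s|G_0(z)|s\rangle,\qquad \zeta(z)=1/g(z).$$

At extensive energies away from the $E_m$, one has $\zeta(\lambda)=\lambda-nB^2/\lambda+O(1/n)$. If $s$ were the only marked configuration, a solution $\lambda_s$ of $\zeta(\lambda_s)=\mathcal E(s)$ would be an eigenvalue, with eigenvector

$$\phi_s=-\frac{G_0(\lambda_s)|s\rangle}{\|G_0(\lambda_s)|s\rangle\|}.\tag{3}$$

**Alternating bands:** The first result holds at any field strength.

**Theorem 1.** *Fix $\epsilon>0$. There is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. Call $\lambda\in[-(J+B)n,-\epsilon n]$ off-band if its distance from every $E_m$ is at least $e^{-cn}$.*

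*(a) For every $E_m\le-\epsilon n$, $\|(H-E_m)P_m\|\le e^{-cn}$.*

*(b) Every eigenvector with an off-band eigenvalue $\lambda$ has weight $1-O(1/n)$ on the marked configurations with $|\mathcal E(s)-\zeta(\lambda)|\le e^{-cn}$.*

*(c) Whenever $\lambda_s$ is off-band, $\langle s|\phi_s\rangle=1-O(1/n)$, $\|(H-\lambda_s)\phi_s\|\le e^{-cn}$, and $\phi_s$ has weight at most $e^{-cn}$ on the other marked configurations.*

By (a), each driver level survives as an exponentially narrow band of at least $\binom nm$ states, and its $x$-magnetization is conserved for an exponentially long time. By (b) and (c), the eigenstates between these bands are built from long-lived classical minima. This is the asymptotic orthogonality of Ref. [1].

**Mobility edge:** Fix an energy density $e\in(0,J)$. Take $\lambda_0=-ne_n$ with $e_n\to e$, at distance at least $5/n$ from every $E_m$. We study the strip

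$$W=[\lambda_0-1/n,\ \lambda_0+1/n],\qquad \mathscr S=\{s:\mathcal E(s)\in\zeta(W)\}.$$

Such strips cover all of the energy axis in this range except a fraction $O(1/n)$. A property is *typical* if, with probability $1-O(1/n)$, it holds for all but a fraction $O(1/n)$ of the configurations in $\mathscr S$, or of the vectors with eigenvalue in $W$ in any orthonormal eigenbasis.

Let $h$ be the binary entropy in bits. Put $S_x(\mu)=h\big(\frac{1-\mu}{2}\big)$ for $\mu\le1$ and $S_x(\mu)=0$ for $\mu>1$. With $\mu=e_n/B$, define

$$D=S_x(\mu)-2b,\qquad \Gamma=2^{-n(1+b-S_x(\mu))}.\tag{4}$$

We measure the size of a normalized eigenvector on the low-energy configurations by the participation number

$$\mathcal P(\psi)=\Big(\sum_{s:\,\mathcal E(s)\le-1}|\psi(s)|\Big)^2 .$$

**Theorem 2 (MBL phase).** *Let $b\ge5/12$ and $S_x(e/B)<2b$. There is $c>0$ such that, for typical $s$, $H$ has an eigenvector $\psi_s$ with*

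$$\|\psi_s-\phi_s\|\le e^{-cn},\qquad \mathcal P(\psi_s)=1+O(1/n).$$

*Typical eigenvectors are of this form.*

In this phase the survival probability of $|s\rangle$ is $1-O(1/n)$ at all times. Starting from $\phi_s$, the probability of finding another marked configuration is exponentially small at all times.

**Theorem 3 (NEE phase).** *Let $b\ge5/12$ and $S_x(e/B)>2b$. There are $c,C>0$ such that the following properties are typical.*

*(a) An eigenvector $\psi$ has weight $1-O(1/n)$ on at most $n^C2^{nD}$ configurations, and*

$$n^{-C}2^{nD/2}\le\mathcal P(\psi)\le n^C2^{nD}.$$

*(b) For all $t$, $\;|\langle\phi_s|e^{-iHt}|\phi_s\rangle|^2\ge1-n^C\Gamma|t|-e^{-cn}$.*

*(c) There is a set $R_s$ of at most $n^C2^{nD}$ configurations, at Hamming distance $n/2+O(1)$ from $s$ and with energies within $n^C\Gamma$ of $\mathcal E(s)$, with the following property. Start from either $|s\rangle$ or $\phi_s$. For a set of times of length at least $n^{-C}/\Gamma$ inside $[0,n^C/\Gamma]$, a measurement returns an element of $R_s$ with probability at least $n^{-C}$. This remains true after any $n^{-C}2^{nD}$ elements are removed from $R_s$.*

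For $5/12\le b<1/2$ the mobility edge is therefore the solution of

$$h\Big(\frac{1-e_c/B}{2}\Big)=2b .\tag{5}$$

For example, $e_c\approx0.37B$ at $b=0.45$. For $b\ge1/2$ the typical $z$-states are localized at every fixed field, however strong, even where they are interleaved with the $x$-bands.

**Transfer rates:** Parts (b) and (c) of Theorem 3 fix the exponent of the transfer time $1/\Gamma$, and part (c) fixes the exponent $D$ of the number of minima reached. Equation (4) is the prediction of Ref. [1] with the REM rate $e^2/\ln2$ replaced by $b$. The tunneling exponent $\theta$ used there is given by $e^{-2n\theta}=2^{-n(1-S_x)}$.

The exponents have a simple origin. The density of $z$-levels is of order $M=2^n/Q$. The squared amplitudes from one minimum to all distant configurations add up to about $q=2^{-n(1-S_x)}$. The golden rule then suggests $\Gamma=q/Q$, so that $M\Gamma=2^{nD}$.

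The proofs use the fact that $M\Gamma$ also bounds the mean squared Hilbert–Schmidt norm of the operator generating the Born series. If $M\Gamma$ is small, the series converges. If it is large, the operator is still small up to a correction of rank about $M\Gamma$, and this bounds the energy spread of the eigenstates. Summing the eigenvalue equation over a sphere of radius about $n/2$ then forces them to spread.

Several ingredients come from earlier work. Downfolding onto marked states is taken from Refs. [1,2]. The limited independence of subset sums is standard [12], and the separation of marked states is an overlap gap property [13]. Theorem 1(a) is a form of the uncertainty principle on the cube [14], with a QREM analogue in Ref. [6]. Testing eigenvectors against spherical kernels is in the spirit of Ref. [15].

**Limits of the result:** Theorem 3 proves transfer with inverse-polynomial probability, which suffices for an algorithm that can be repeated. It does not prove complete decay of the initial state, and it places the exponent of $\mathcal P$ only between $D/2$ and $D$. For $b<5/12$ marked states can lie close together, and we do not locate the edge. We do not address level statistics inside the $x$-bands. Finally, the cost (2) is efficiently computable but is not a sum of few-body terms, and its saturation is used in the proofs.

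## Appendix A: Classical energies and tunneling amplitudes

Throughout, $n$ is large, and $x\lesssim y$ means $x\le n^Cy$ for a constant $C$. We write $1_A$ for the projector onto a set $A$ of configurations. The element $G_0(z;d)$ of $G_0(z)$ depends only on the Hamming distance $d$. The tunneling matrix on $L$ is

$$V(z)=1_L\,[G_0(z)-g(z)]\,1_L .$$

### 1. Statistics of the marked states

**Lemma 1.** *(a) Each $X(s)$ is uniform, so $\mathcal E(s)$ has density $2/Q$ on $(-Jn,0)$. The values of $X$ at three distinct configurations are independent. Adding a fourth configuration preserves independence, except for at most three choices.*

*(b) Let $0<\rho<1/2$ and $h(\rho)+\rho<b$. The event $\mathcal G$ that all pairs in $L$ are at distance at least $\rho n$ fails with exponentially small probability.*

*Proof.* (a) If the integer vectors $(1,s_j)$ are linearly independent, every nontrivial character of $(X(s_j))_j$ has mean zero. The values are then independent and uniform. A line contains at most two vertices of the cube. A plane projects injectively onto some two coordinates, so four coplanar vertices form a parallelogram. Three points can be completed to a parallelogram in at most three ways.

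(b) If $s,s'\in L$ differ on the index set $I$, then $|2\sum_{k\in I}a_ks^k|\le2Jn$. Each such signed sum is uniform, and at most $2^{n(h(\rho)+\rho)}$ of them have $0<|I|<\rho n$. A union bound finishes the proof. ∎

### 2. Free Green function on a separated set

For every $y>0$,

$$G_0(z)=-\frac1B\int_0^y e^{(z-H_D)\tau/B}\,d\tau+e^{(z-H_D)y/B}G_0(z),\tag{A1}$$

and the matrix $e^{-H_D\tau/B}$ has elements $\cosh^{n-d}\tau\,\sinh^d\tau$.

**Lemma 2.** *Fix $\epsilon>0$. There is $c_0>0$ with the following property. Suppose $\mathrm{Re}\,z\le-\epsilon n$, $|z|=O(n)$, and $\gamma=\min_m|z-E_m|\ge e^{-c_0n}$. Then*

$$\zeta(z)=z-nB^2/z+O(1/n),\qquad \zeta'(z)=1+O(1/n).\tag{A2}$$

*On $\mathcal G$, moreover, $\|V(z)\|\le e^{-4c_0n}$, and $\|1_LP_m\|\le e^{-4c_0n}$ for all $E_m\le-\epsilon n$.*

*Proof.* The function $g(z)$ is the mean of $(z-\xi)^{-1}$, where $\xi$ is $B$ times a sum of $n$ independent signs. By Hoeffding's inequality, the event $|\xi|>\epsilon n/2$ contributes an exponentially small amount to $g$ and $g'$ if $c_0$ is small. On its complement, expansion in $\xi/z$ gives

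$$g=z^{-1}+nB^2z^{-3}+O(n^{-3}),\qquad -g'=z^{-2}+O(n^{-3}).$$

This proves (A2).

Choose $y\le\epsilon/B$ so small that $2\cosh y\,(\tanh y)^\rho\le1/2$. On $\mathcal G$, for $\tau\le y$, the off-diagonal part of $1_Le^{-H_D\tau/B}1_L$ has row sums at most $2^{-n}$. Hence the integral in (A1) contributes $O(2^{-n})$ to $\|V\|$, and

$$e^{-\epsilon ny/B}\,\|1_Le^{-H_Dy/B}1_L\|\le2\,(e^{-\epsilon y/B}\cosh y)^n\le2e^{-\epsilon ny/2B}.$$

If $|F|\le F_1$ are functions, the Cauchy–Schwarz inequality gives $\|1_LF(H_D)1_L\|\le\|1_LF_1(H_D)1_L\|$. The last term of (A1), compressed to $L$, therefore has norm at most $2\gamma^{-1}e^{-\epsilon ny/2B}$. The same bound holds for its diagonal part. Likewise, $P_m\le e^{(E_m-H_D)y/B}$ gives $\|1_LP_m\|^2\le2e^{-\epsilon ny/2B}$. Now take $c_0$ small. ∎

### 3. Sharp size of the tunneling amplitudes

For Theorems 2 and 3 we take $\rho=0.065$. The restriction $b\ge5/12$ enters only through the inequalities

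$$h(\rho)+\rho<0.412<b,\qquad 2\sqrt{\rho(1-\rho)}>0.49,\qquad S_x(0.49)<0.82<2b.$$

Set

$$\bar\mu=\min(\mu,0.49),\qquad q=2^{-n(1-S_x(\bar\mu))},\qquad M=2^n/Q,\qquad \Gamma=q/Q .$$

Under the hypothesis of Theorem 2, $M\Gamma$ is exponentially small. Under that of Theorem 3, $\bar\mu=\mu$, so $\Gamma$ agrees with (4) and $M\Gamma=2^{nD}$. Let $\mathcal D$ be the disc $|z-\lambda_0|\le4/n$, on which $\|G_0(z)\|\le n$.

**Lemma 3.** *(a) For $z\in\mathcal D$ and $d\ge\rho n$, $\;\binom nd|G_0(z;d)|^2\lesssim q$.*

*(b) If $\mu<0.49$ and $\lambda\in W$, there is $d_*$ with $|d_*-n/2|\le1$ and $\binom n{d_*}G_0(\lambda;d_*)^2\gtrsim q$.*

*Proof.* (a) Use (A1) with $\tanh2y=\bar\mu$, so that $(e^{-2\bar\mu y}\cosh2y)^n=q$. The last term of (A1), applied to $|s\rangle$, has squared norm $O(n^2q)$.

The integrand in (A1) has elements bounded by a constant times $e^{-n\bar\mu\tau}\cosh^{n-d}\tau\sinh^d\tau$. For $d\ge\rho n$ the logarithmic derivative of this expression is at least

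$$n\,[-\bar\mu+(1-\rho)\tanh\tau+\rho\coth\tau]\ge n\,[2\sqrt{\rho(1-\rho)}-\bar\mu]>0 .$$

It is therefore largest at $\tau=y$. Finally, $\binom nd\cosh^{2(n-d)}y\,\sinh^{2d}y\le\cosh^n2y$.

(b) Put $f_d=\binom nd^{1/2}G_0(\lambda;d)$ and $\beta_d=B\sqrt{(d+1)(n-d)}$. Then

$$\lambda f_d+\beta_df_{d+1}+\beta_{d-1}f_{d-1}=\delta_{d0},\qquad 0\le d\le n.$$

The reflected sequence $f_{n-d}$ solves the same equation with source $\delta_{dn}$. Their Wronskian gives

$$\beta_j\,(f_{j+1}f_{n-j}-f_jf_{n-j-1})=f_n,\qquad 0\le j<n.\tag{A3}$$

Let $E_m<\lambda<E_{m+1}$. Cramer's rule gives

$$|f_n|=\frac{B^nn!}{\prod_i|\lambda-E_i|}\ge\frac{B^nn!}{(2B)^{n+1}(m+1)!\,(n-m)!}\gtrsim2^{-n}\binom nm\gtrsim q .$$

Take $j=\lfloor n/2\rfloor$ in (A3). One of the four amplitudes on the left has square $\gtrsim q$. ∎

Let $\hat V(z)$ be the deterministic matrix on the whole cube with elements $G_0(z;d)$ for $d\ge\rho n$ and zero otherwise. Let $\bar V$ have elements $\sup_{z\in\mathcal D}|\hat V_{ss'}(z)|$. On $\mathcal G$ we have $V=1_L\hat V1_L$. Also,

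$$\sum_{s'}\bar V_{ss'}^2\lesssim q,\qquad \mathbb E\,\|1_L\bar V1_L\|_{\rm HS}^2\lesssim M\Gamma,\qquad \|\hat V(z)\|^2\lesssim Q .\tag{A4}$$

The first two bounds follow from Lemmas 3(a) and 1(a). For the third, the Cauchy–Schwarz inequality bounds the absolute row sums of $G_0-\hat V$ by $n2^{nh(\rho)/2}\le n\sqrt Q$.

Below, identities involving $V$ are used on $\mathcal G$. Expectations are taken after replacing $V$ by $1_L\hat V1_L$, so we never condition on $\mathcal G$.

## Appendix B: Band structure

### 1. Proof of Theorem 1

Work on $\mathcal G$. Apply Lemma 2 with $\epsilon/2$, and take $c\le c_0/2$ small. Part (a) follows from $(H-E_m)P_m=\mathcal E1_LP_m$.

For (b), put $u=\mathcal E\psi$. Then

$$\psi=G_0(\lambda)u,\qquad 1_L\psi=(g+V)u,\qquad 1=\langle u|G_0^2|u\rangle=-\langle u|g'+V'|u\rangle .$$

Cauchy's estimate makes $\|V'(\lambda)\|$ exponentially small. Up to exponentially small errors, therefore,

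$$\|1_L\psi\|^2=g^2/|g'|=1/\zeta'=1-O(1/n).$$

Moreover $(\zeta-\mathcal E)1_L\psi=\zeta Vu$ has norm $\lesssim e^{-8cn}$. This proves (b).

For (c), use $\langle s|\phi_s\rangle^2=1/\zeta'(\lambda_s)$ and $\|G_0|s\rangle\|\ge|g|\gtrsim1$, together with

$$(H-\lambda_s)G_0(\lambda_s)|s\rangle=\mathcal EV|s\rangle,\qquad 1_{L\setminus\{s\}}G_0(\lambda_s)|s\rangle=V|s\rangle .\qquad∎$$

### 2. Number of states in a strip

By pairwise independence and Chebyshev's inequality, $|\mathscr S|=(4M/n)(1+O(1/n))$ except with exponentially small probability. The same holds when the ends of $W$ are moved by $n^{-2}$.

By Theorem 1(b), each eigenvector in $W$ has weight $1-O(1/n)$ on the configurations of the enlarged strip. By Theorem 1(c), each configuration of the reduced strip has spectral weight $1-O(1/n)$ in $W$. Taking traces shows that $W$ contains $|\mathscr S|(1+O(1/n))$ eigenvalues.

## Appendix C: Localized phase

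We prove Theorem 2. On $L$, define the diagonal single-well scattering matrix

$$T_0(z)=(\mathcal E^{-1}-g)^{-1}=\frac{\zeta\,\mathcal E}{\zeta-\mathcal E}.$$

Choose $\delta>0$ with $M\Gamma\le2^{-4\delta n}$, and put $r=2^{-\delta n}/M$. Fix $s_0$ and condition on a value of $X(s_0)$ for which $s_0\in\mathscr S$. On $L'=L\setminus\{s_0\}$ let $\Omega_s=|\mathcal E(s)-\mathcal E(s_0)|$.

The other energies remain pairwise independent, with

$$\mathbb P(s\in L',\ \Omega_s<r)\le4r/Q,\qquad \mathbb E\big[\Omega_s^{-1};\,s\in L',\ \Omega_s\ge r\big]\lesssim1/Q .$$

By (A4) and Markov's inequality, with conditional probability $1-O(2^{-\delta n})$ all $\Omega_s$ are at least $r$ and

$$\sum_{s\in L'}\frac1{\Omega_s}\lesssim2^{\delta n}M,\qquad \sum_{s\in L'}\frac{\bar V_{s_0s}^2}{\Omega_s}\lesssim2^{\delta n}\Gamma,\qquad \sum_{s,s'\in L'}\frac{\bar V_{ss'}^2}{\Omega_s\Omega_{s'}}\lesssim2^{\delta n}M\Gamma .\tag{C1}$$

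Assume these bounds and $\mathcal G$. For real $\lambda$ with $|\lambda-\lambda_{s_0}|\le r/4$, Eq. (A2) gives $|T_0(\lambda)|\lesssim\Omega^{-1}$ on $L'$. Thus $K=T_0^{1/2}VT_0^{1/2}$ has norm at most $1/2$ on $L'$. The vector

$$u=T_0^{1/2}(1-K)^{-1}T_0^{1/2}V|s_0\rangle$$

is the unique solution on $L'$ of $u=T_0V(|s_0\rangle+u)$. It is real and continuous in $\lambda$. By (C1) and the Cauchy–Schwarz inequality,

$$|\langle s_0|V|u\rangle|\lesssim2^{\delta n}\Gamma\le2^{-2\delta n}r,\qquad \|u\|_1\lesssim2^{\delta n}\sqrt{M\Gamma}\le2^{-\delta n}.$$

For $\psi=G_0(\lambda)(|s_0\rangle+u)$, direct substitution gives

$$(\lambda-H)\psi=\Big[1-\frac{\zeta(\lambda_{s_0})}{\zeta(\lambda)}-\mathcal E(s_0)\langle s_0|V|u\rangle\Big]|s_0\rangle .$$

At $\lambda=\lambda_{s_0}\pm r/4$, the quantity $1-\zeta(\lambda_{s_0})/\zeta(\lambda)$ takes opposite signs and has modulus $\gtrsim r$. It dominates the last term there, so the bracket vanishes at some $\lambda$ in between.

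At that point $\psi$ is an eigenvector, and $\|\psi-G_0(\lambda_{s_0})|s_0\rangle\|\lesssim2^{-\delta n}$. After normalization it is exponentially close to $\phi_{s_0}$. Since $\mathcal E\psi=|s_0\rangle+u$, the bound on $\|u\|_1$ gives $\mathcal P=1+O(1/n)$.

By Markov's inequality, with probability $1-O(2^{-\delta n/2})$ the construction fails for at most $2^{-\delta n/2}M$ configurations. Successful configurations give distinct eigenvalues, because their levels $\lambda_s$ are more than $r/2$ apart. By Appendix B.2, they account for all but a fraction $O(1/n)$ of the spectrum in $W$. ∎

## Appendix D: Extended phase

We prove Theorem 3. Let $(\lambda_\alpha,\psi_\alpha)$ be orthonormal eigenpairs. Put $u_\alpha=\mathcal E\psi_\alpha$ and $W^+=[\lambda_0-2/n,\lambda_0+2/n]$. Two elementary facts are used repeatedly.

- Bessel's inequality gives $\sum_\alpha\|Ou_\alpha\|^2\lesssim\|O\|_{\rm HS}^2$ for any operator $O$.
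- Suppose nonnegative numbers are attached to the configurations in $\mathscr S$, or to the eigenvectors in $W$, and their sum has expectation $\lesssim M$ on $\mathcal G$. Then the numbers are typically $\lesssim1$, by Markov's inequality and Appendix B.2.

### 1. Energy spread of the eigenstates

**Lemma 4.** *Let $\sigma_\alpha=\sum_s|u_\alpha(s)|^2\,|\mathcal E(s)-\zeta(\lambda_\alpha)|$. Then*

$$\mathbb E\Big[1_{\mathcal G}\sum_{\lambda_\alpha\in W^+}\sigma_\alpha\Big]\lesssim M\Gamma .$$

*Proof.* Fix $\lambda\in W^+$ and $\Gamma\le\omega\le1/n$, and put $z=\lambda+i\omega$. The full scattering matrix on $L$ is

$$T=(T_0^{-1}-V)^{-1}=\mathcal E+\mathcal E(z-H)^{-1}\mathcal E=T_0^{1/2}(1-K)^{-1}T_0^{1/2},$$

where $K=T_0^{1/2}VT_0^{1/2}$. The second expression gives $\|T\|\lesssim1/\omega$. By (A2), $|T_0|\lesssim(\omega+|\mathcal E-\zeta(\lambda)|)^{-1}$. Each diagonal element of $|T_0|$, extended by zero outside $L$, therefore has mean $\lesssim1/Q$. Pairwise independence and (A4) give $\mathbb E\|K\|_{\rm HS}^2\lesssim M\Gamma$.

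Split $K=K_1+K_2$, where $K_2$ contains the singular values above $1/2$. Then $\operatorname{rank}K_2\le4\|K\|_{\rm HS}^2$. The matrix $T_1=T_0^{1/2}(1-K_1)^{-1}T_0^{1/2}$ satisfies

$$\|T_1\|\lesssim1/\omega,\qquad \|T_1-T_0\|_{\rm HS}\lesssim\|K\|_{\rm HS}/\omega .$$

The difference $T-T_1$ has norm $\lesssim1/\omega$ and rank at most that of $K_2$. Hence

$$\|T-T_0\|_{\rm HS}\lesssim\|K\|_{\rm HS}/\omega .\tag{D1}$$

Now take $\lambda_\alpha\in W^+$ with $|\lambda_\alpha-\lambda|\le\omega$. Put $\kappa=g(\lambda_\alpha)-g(z)$, so that $|\kappa|\lesssim\omega$. The eigenvalue equation $[\mathcal E^{-1}-g(\lambda_\alpha)-V(\lambda_\alpha)]u_\alpha=0$ can be written as

$$(1-\kappa T_0)u_\alpha=\kappa(T-T_0)u_\alpha+T\,[V(\lambda_\alpha)-V(z)]\,u_\alpha .\tag{D2}$$

The diagonal factor on the left is

$$1-\kappa T_0=\frac{\zeta(z)}{\zeta(\lambda_\alpha)}\,\frac{\zeta(\lambda_\alpha)-\mathcal E}{\zeta(z)-\mathcal E}.$$

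Its modulus is at least $1/4$ wherever $|\mathcal E-\zeta(\lambda_\alpha)|\ge\omega$. Cauchy's formula gives

$$\|[V(\lambda_\alpha)-V(z)]u_\alpha\|^2\lesssim\omega^2\oint_{\partial\mathcal D}\|V(\xi)u_\alpha\|^2\,|d\xi| .$$

Square (D2) and sum over these $\alpha$. By (D1) and Bessel's inequality, the result is $\lesssim\|K\|_{\rm HS}^2+\|1_L\bar V1_L\|_{\rm HS}^2$, which has mean $\lesssim M\Gamma$. Summing over an $\omega$-net of values of $\lambda$ gives

$$\mathbb E\Big[1_{\mathcal G}\sum_{\lambda_\alpha\in W^+}\ \sum_{s:\,|\mathcal E(s)-\zeta(\lambda_\alpha)|\ge\omega}|u_\alpha(s)|^2\Big]\lesssim\frac{M\Gamma}{\omega}.$$

For $\omega<\Gamma$ the left side is $\lesssim\mathbb E|L|\lesssim M$. It is nonincreasing in $\omega$ and vanishes beyond $\omega=O(n)$. Integration over $\omega$ proves the lemma. ∎

### 2. Lifetime of a single-well state

We have $\psi_\alpha=G_0(\lambda_\alpha)u_\alpha$. Writing $G_0(\lambda_s)G_0(\lambda_\alpha)$ as a Cauchy integral gives, for $s\in\mathscr S$ and $\lambda_\alpha\in W^+$,

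$$|\langle\phi_s|\psi_\alpha\rangle|^2\lesssim|u_\alpha(s)|^2+\oint_{\partial\mathcal D}|\langle s|V(\xi)|u_\alpha\rangle|^2\,|d\xi| .$$

Multiply by $|\lambda_\alpha-\lambda_s|$ and sum over $s$ and $\alpha$. Lemma 4 and (A4) show that, for typical $s$,

$$\sum_{\lambda_\alpha\in W^+}|\langle\phi_s|\psi_\alpha\rangle|^2\,|\lambda_\alpha-\lambda_s|\lesssim\Gamma .\tag{D3}$$

By Theorem 1(c), the spectral weight of $\phi_s$ outside $W^+$ is exponentially small. The inequality $|e^{ix}-1|\le|x|$ now proves Theorem 3(b).

### 3. Size of the support

Divide $W$ into equal cells of length $\eta\in[n^{C_1}\Gamma,2n^{C_1}\Gamma]$, and put $w=n^{C_2}\eta$. We choose $C_1$ large, and then $C_2$ larger. Until both are fixed, the exponents hidden in $\lesssim$ do not depend on them. Note that $M\eta\ge1$.

For a cell with center $\lambda$, put $x=\zeta(\lambda)$ and $\Omega=\eta+|\mathcal E-x|$ on $L$. Define

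$$A=\{s:|\mathcal E(s)-x|\le2\eta\},\qquad A'=\{s:|\mathcal E(s)-x|\le w\}.$$

By Lemma 4, a typical eigenvector has $\sigma_\alpha\lesssim\Gamma$. Therefore $\|\Omega^{1/2}u_\alpha\|^2\lesssim\eta$ in its cell. For large $C_1$, Theorem 1(b) then shows that it has weight $1-O(1/n)$ on $A$. A cell contains at most $2|A|$ such eigenvectors.

Let $\Theta=\sum_{s\in L}\Omega_s^{-1}$. Pairwise independence gives

$$\mathbb E\,[\,|A|\,\Theta\,]\lesssim M\eta\,(M+1/\eta)\lesssim M^2\eta .$$

There are at most $1/\eta$ cells. Summing over them shows that a typical eigenvector lies in a cell with $\Theta\lesssim M$. In that cell

$$|A|\le3\eta\Theta\lesssim M\eta,\qquad \mathcal P(\psi_\alpha)\le\|u_\alpha\|_1^2\le\Theta\,\|\Omega^{1/2}u_\alpha\|^2\lesssim M\eta .$$

These are the upper bounds in Theorem 3(a).

### 4. Summation over a distant sphere

In each cell take $d_*$ from Lemma 3(b). Let $N$ be the matrix with elements $1$ at Hamming distance $d_*$ and $0$ elsewhere. Put

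$$v=G_0(\lambda;d_*),\qquad p=\mathbb P(s\in A')=4w/Q,\qquad k=p\binom n{d_*}.$$

Lemma 3(b) gives

$$Mw\lesssim k\lesssim Mw,\qquad v^2k\gtrsim w\Gamma,\qquad |v|k/w\gtrsim2^{nD/2}.\tag{D4}$$

Define $Y=1_AN1_{A'}$, and define $Z$ by

$$YV(\lambda)=vk\,1_A+Z .$$

**Lemma 5.** *$\mathbb E\|Y\|_{\rm HS}^2\lesssim M\eta\,k$ and $\mathbb E\|Z\Omega^{-1/2}\|_{\rm HS}^2\lesssim M\eta\,v^2k^2/w$.*

*Proof.* We have $\mathbb E|A|=8M\eta$. Given $X(s)$, the number of points of $A'$ at distance $d_*$ from $s$ has mean $k$ and variance at most $k$, by Lemma 1(a). This proves the first bound. It also shows that the diagonal of $Z$ contributes $\lesssim M\eta\,v^2k/\eta$ to the second. That is enough, because $1/\eta\le M\lesssim k/w$.

For $s\in A$ and $s'\in L\setminus\{s\}$,

$$Z_{ss'}=\sum_{s''\ne s,s'}N_{ss''}\,1_{A'}(s'')\,\hat V_{s''s'} .$$

Condition on $X(s)$ and $X(s')$. By Lemma 1(a), each indicator in the sum has mean $p$ and is correlated with at most three others. All covariances are at most $p$ in modulus. The conditional second moment is therefore at most

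$$p^2(N\hat V)_{ss'}^2+4p\sum_{s''}N_{ss''}\hat V_{s''s'}^2 .$$

By (A4), its sum over $s'$ is $\lesssim k\,(p\|\hat V\|^2+q)\lesssim k(w+q)\lesssim kq$, since $w\le q$ for large $n$. Also $\mathbb E[\Omega_{s'}^{-1};\,s'\in L]\lesssim1/Q$. The off-diagonal contribution is thus $\lesssim M\eta\,k\Gamma$, and (D4) finishes the proof. ∎

Let $F(E)=\max\{0,\,1-|E-\lambda|/2\eta\}$. For $\lambda_\alpha$ or $\lambda_s$ in the cell, consider three kinds of pairs:

$$(\chi,\Psi)=(\psi_\alpha,\psi_\alpha),\qquad(|s\rangle,\,F(H)|s\rangle),\qquad(|s\rangle,\,F(H)\phi_s).$$

In each case $\|\Psi\|\le1$ and $\|(\lambda-H)\Psi\|\le2\eta$. With $u=\mathcal E\Psi$, we claim that typically

$$|\langle\chi|1_A|u\rangle|\ge1,\quad \|\Omega^{1/2}u\|^2\lesssim\eta,\quad \|Y^\dagger\chi\|^2\lesssim k,\quad \|\Omega^{-1/2}Z^\dagger\chi\|^2\lesssim\frac{v^2k^2}{w}.\tag{D5}$$

The last two bounds follow from Lemma 5, because the vectors $\chi$ of each kind are orthonormal. For eigenvectors the first two follow from Appendix D.3, since $\mathcal E\approx-ne$ on $A$.

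For the other pairs, (D3) gives $\langle\phi_s|F(H)|\phi_s\rangle\ge1/2-o(1)$ when $C_1$ is large. Together with $\|\phi_s-|s\rangle\|=O(n^{-1/2})$, this gives the first bound.

For the second bound, Cauchy's formula applied to (3) gives $\|\sum_sc_s\phi_s\|^2\lesssim\sum_s|c_s|^2$. For either initial state, the sum of $\|\Omega^{1/2}u\|^2$ over the configurations of the cell is therefore

$$\lesssim\|\Omega^{1/2}\mathcal EF(H)\|_{\rm HS}^2\le\sum_{|\lambda_\alpha-\lambda|\le2\eta}\big(\sigma_\alpha+4\eta\|u_\alpha\|^2\big).$$

By Lemma 4, the sum of this expression over all cells has mean $\lesssim M\eta$ on $\mathcal G$. This proves (D5).

Now restrict the identity $\Psi=G_0(\lambda)u+G_0(\lambda)(\lambda-H)\Psi$ to $L$ and apply $\langle\chi|Y$:

$$\langle\chi|Y(1-\mathcal E/x)|\Psi\rangle=vk\,\langle\chi|1_A|u\rangle+\langle\chi|Z|u\rangle+\langle\chi|YG_0(\lambda)(\lambda-H)|\Psi\rangle .$$

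By (D4) and (D5), the last two terms are respectively

$$\lesssim|v|k\sqrt{\eta/w}\qquad\text{and}\qquad\lesssim\sqrt k\,\eta\lesssim|v|k\,\frac{\eta}{\sqrt{w\Gamma}} .$$

For $C_2$ large, each is at most $|v|k/4$. On $A'$ we have $|1-\mathcal E/x|\le w$. Hence

$$\sum_{s,s'}|\chi(s)|\,Y_{ss'}\,|\Psi(s')|\ \ge\ \frac{|v|k}{2w}\ \gtrsim\ 2^{nD/2}.\tag{D6}$$

For $\chi=\Psi=\psi_\alpha$, the left side is at most $\mathcal P(\psi_\alpha)$. This completes Theorem 3(a).

### 5. Population transfer

The constants $C_1$ and $C_2$ are now fixed. Let $R_s=\{s':Y_{ss'}=1\}$. Its elements have the distances and energies required in Theorem 3(c), and $|R_s|=\|Y^\dagger|s\rangle\|^2\lesssim2^{nD}$.

For the initial state $\xi=|s\rangle$ or $\xi=\phi_s$, put

$$\ell(t)=\sum_{s'\in R_s}|\langle s'|e^{-iHt}|\xi\rangle| .$$

This function is even in $t$, because $H$ and $\xi$ are real. We have

$$F(H)=\int f(t)\,e^{-i(H-\lambda)t}\,dt,\qquad f(t)=\frac{1-\cos2\eta t}{2\pi\eta t^2},$$

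where $f$ is a probability density. By (D6) and the Cauchy–Schwarz inequality, there is a constant $C_3$ such that

$$\int f(t)\,\ell(t)\,dt\ge\ell_0:=n^{-C_3}2^{nD/2},\qquad \ell(t)\le\sqrt{|R_s|}\le n^{C_3}2^{nD/2}.$$

The set where $\ell(t)\ge\ell_0/2$ therefore has $f$-measure at least $n^{-2C_3}/2$. Since $f(t)\le\min\{\eta,\,1/(\eta t^2)\}$, its part in $[0,n^{2C_3+1}/\eta]$ has length $\gtrsim1/\Gamma$.

At any such time, removing at most $\ell_0^2/16$ elements from $R_s$ lowers $\ell(t)$ by at most $\ell_0/4$. The remaining elements carry probability at least

$$\frac{(\ell_0/4)^2}{|R_s|}\ge\frac{n^{-4C_3}}{16}.$$

This proves Theorem 3(c). ∎
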